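\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bM}{\hat{\partial}M}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dn}{{\downarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Monotone maps and the classification of causal boundaries of globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which spaces occur as the future causal boundary of a globally hyperbolic spacetime. The boundary carries a $T_0$ topology which encodes its causal order, its chronological topology and its closed limit topology. We prove that the resulting spaces are exactly the {\em direct limits of sequences of open monotone maps} starting at a manifold, and that the Cauchy hypersurface can be prescribed if it covers a closed manifold of dimension at least three. For Hausdorff boundaries the answer is intrinsic: with the chronological topology, they are exactly the metrizable {\em continua} and the continua with one point removed. Every causal boundary of a spatially compact spacetime, of any dimension, already occurs in dimension four, with the strong and dominant energy conditions satisfied. We also show that the boundary is stable under fine $C^1$ perturbations of the metric, but not under fine $C^0$ perturbations.
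\end{abstract}

\section{Introduction}

The {\em causal boundary} (or {\em $c$-boundary}) of Geroch, Kronheimer and Penrose \cite{GKP} supplies an endpoint for every inextendible timelike curve, using only the causal structure. Unlike a conformal boundary, it always exists. The price is that nothing is known in advance about what kind of space it is.

Much of the theory has been concerned with choosing a topology. The {\em chronological topology} \cite{Harris,Flores,FHS} is available for all strongly causal spacetimes, but need not be Hausdorff. Costa e Silva, Flores and Herrera \cite{CFH} showed that in the globally hyperbolic case the metrizable {\em closed limit topology} (CLT) has the same good properties, and that the two agree when the first is Hausdorff. M\"uller \cite{Muller} compared them further, and traced the CLT back to Beem \cite{Beem}.

The spaces that carry these topologies are understood only in special families. They have been computed for multiply warped products \cite{Harris,Muller}, for stationary spacetimes \cite{FHSmem}, for a class of conformally flat spacetimes \cite{Smai}, and in the presence of a suitable conformal extension \cite{FHS,CFH}. Comparison with a static model gives partial information on other metrics \cite{FHSiso,FHScomp}; see \cite{Sanchez} for a survey. To our knowledge there has been no general description of the possible boundaries, and no general stability theorem.

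The purpose of this paper is to supply both. We use the topology $\tau$ that chronological futures induce on the future $c$-boundary; it determines the causal order and both topologies above. Our main result (Theorem \ref{main}) is that {\em a space is the future $c$-boundary of a globally hyperbolic spacetime if and only if it is the limit of a tower starting at a manifold}. A tower is a sequence of proper open surjections with connected fibres. If $\Sigma$ is a closed manifold of dimension at least three, or a covering of one such as $\R^3$ or $\R\times S^2$, then the boundaries of spacetimes with Cauchy hypersurface $\Sigma$ are exactly the limits of towers starting at $\Sigma$.

In the Hausdorff case we obtain an answer which does not mention towers (Theorem \ref{continua}): {\em the Hausdorff future $c$-boundaries are exactly the continua and the once-punctured continua}. Thus a compact Hausdorff boundary is always connected, and this is the only restriction beyond metrizability. The pseudo-arc, a solenoid and the Hilbert cube all bound spacetimes diffeomorphic to $\R\times S^3$. For closed $\Sigma$ of dimension at least three, the boundaries which are also spacelike are exactly the monotone images of $\Sigma$ (Theorem \ref{spacelike}). These examples survive all sufficiently small perturbations of the metric, because every $c$-boundary does (Theorem \ref{stable}).

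The main outside input is Walsh's work on dimension-raising maps \cite{W75,W76,W79}. The closest geometric precedent is Riemannian: Ferry and Okun \cite{FO} showed that monotone images of a closed manifold arise as Gromov--Hausdorff limits of metrics on it. Theorem \ref{spacelike} is a Lorentzian counterpart of their result, and Lemma \ref{mix} uses the related device of making travel along thin sets cheap.

The paper is arranged as follows.

In section \ref{s2} we recover the usual structures on the boundary from $\tau$. In section \ref{s3} we introduce towers and state the results of Walsh that we need.

In sections \ref{s4} and \ref{s5} we prove the two halves of the classification. The tower of a spacetime consists of its spaces of causal curves, with longer and longer initial segments forgotten. Conversely, we realize a tower by varying the speed of light on a fixed Riemannian manifold.

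In section \ref{s6} we classify Hausdorff boundaries and show that the boundary does not detect the dimension. Section \ref{s7} treats stability. An appendix shows that the energy conditions impose no restriction in the spatially compact case.

Our spacetimes have no timelike boundary, and no field equations are imposed. In particular, we do not decide which boundaries occur in vacuum.

\section{The future $c$-boundary and its topologies}\label{s2}

Manifolds are smooth, connected and without boundary, and spacetimes are globally hyperbolic. We call $(M,g)$ a spacetime {\em over} $\Sigma$ if its smooth spacelike Cauchy hypersurfaces are diffeomorphic to $\Sigma$. Standard causality theory is assumed.

An {\em indecomposable past set} (IP) is a non-empty past set which is directed by $\ll$. The {\em future $c$-boundary} $\bM$ is the set of {\em terminal} IPs (TIPs), that is, of pasts of future-inextendible timelike curves. It is ordered by inclusion, and is called {\em spacelike} if no TIP is contained in another. An IP is terminal exactly when a Cauchy temporal function is unbounded above on it. Hence the past of a future-inextendible causal curve is a TIP, and so is any IP containing a TIP.

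\begin{definition}
For $p\in M$, put $U_p=\{P\in\bM: p\in P\}$. We denote by $\tau$ the topology on $\bM$ with base $\{U_p\}$.
\end{definition}

The set $U_p$ is the part of the boundary in the chronological future of $p$. (In the order-theoretic approach to spacetimes \cite{MP}, $\tau$ corresponds to the Scott topology.) The topology $\tau$ is $T_0$ and second countable, and $P\subset P'$ if and only if $P\in\cl_\tau\{P'\}$.

We recall the two usual topologies, following \cite{CFH}. We have $P_n\to P$ in the CLT if $\cl P$ is the Hausdorff closed limit of $(P_n)$, meaning that it equals both the closed upper limit $\limsup P_n$ and the closed lower limit $\liminf P_n$. We have $P\in L_{chr}(P_n)$ if each point of $P$ lies in almost all $P_n$, and $P$ is a maximal IP in the set of points lying in infinitely many $P_n$. A subset of $\bM$ is closed in the chronological topology if it is closed under $L_{chr}$. This is the topology induced from the future completion, in which the boundary is closed \cite[Theorem 3.27]{FHS}. We call $\bM$ {\em Hausdorff} if this topology is.

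The next lemma follows the pattern of Fell's description of limit sets \cite{Fell}.

\begin{lemma}\label{conv}
Let $(P_n)$ be a sequence in $\bM$, and let $P\in\bM$.
\begin{enumerate}[label=(\alph*)]
\item $P\in L_{chr}(P_n)$ if and only if $P$ is a $\tau$-limit of $(P_n)$ and is maximal among its $\tau$-cluster points.
\item $P_n\to P$ in the CLT if and only if $P$ is a $\tau$-limit of $(P_n)$ and contains all its $\tau$-cluster points.
\item $\limsup P_n=\emptyset$ if and only if there is no $\tau$-cluster point.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $P$ is a $\tau$-limit (resp.\ cluster point) when each of its points lies in almost all (resp.\ infinitely many) $P_n$. This gives (a). Since the $P_n$ are past sets, $P$ is a $\tau$-limit if and only if $\cl P\subset\liminf P_n$.

For (b) and (c) it now suffices to show that $I^-(\limsup P_n)$ is the union of the $\tau$-cluster points. Each cluster point is a past set contained in $\limsup P_n$. Conversely, let $p\ll p'\ll q$ with $q\in\limsup P_n$. Then $p'\in P_n$ for infinitely many $n$. For these $n$, take timelike curves from $p'$ generating $P_n$. The past of a limit curve is a cluster point containing $p$.
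\end{proof}

Thus a $\tau$-homeomorphism of boundaries preserves the order, the chronological topology and the CLT. We also need a boundary version of the comparison in the appendix of \cite{CFH}.

\begin{lemma}\label{haus}
$\bM$ is Hausdorff if and only if every $\tau$-convergent sequence has a CLT-convergent subsequence. In that case the chronological topology equals the CLT, and $\bM\cup\{\emptyset\}$ is a compact metrizable space under Hausdorff closed limits.

Moreover, $\tau$ is Hausdorff if and only if $\bM$ is spacelike and Hausdorff, and then all three topologies agree.
\end{lemma}
\begin{proof}
Suppose $\bM$ is Hausdorff, and take a $\tau$-convergent sequence. By a diagonal argument over a countable base, it has a subsequence all of whose $\tau$-cluster points are $\tau$-limits. By Zorn's lemma, each of these lies in a maximal one. Maximal ones belong to $L_{chr}$, so there is just one. By Lemma \ref{conv}(b), it is a CLT-limit.

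Conversely, assume the subsequence property and let $P\in L_{chr}(P_n)$. Any subsequence has a further subsequence with a CLT-limit $P'$. Then $P\subset P'$, so $P=P'$ by maximality. Hence $L_{chr}$ is CLT-convergence, and the two topologies agree. The closed subsets of $M$, including $\emptyset$, form a compact metrizable space under closed limits. By Lemma \ref{conv}(c), $\bM\cup\{\emptyset\}$ is sequentially compact in it.

If $\tau$ is Hausdorff, the order is trivial and the three notions of convergence agree by Lemma \ref{conv}. If $\bM$ is spacelike, every $\tau$-limit belongs to $L_{chr}$; if it is also Hausdorff, $\tau$-limits are unique.
\end{proof}

\section{Towers of monotone maps}\label{s3}

A {\em monotone map} is a proper continuous surjection with connected fibres, between connected, locally compact, separable metrizable spaces. Preimages of connected sets under such a map are connected. A {\em continuum} is a non-empty compact connected metrizable space. We write $\Q$ for the Hilbert cube.

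\begin{definition}
A {\em tower} starting at $Y_0$ is a sequence $Y_0\to Y_1\to Y_2\to\cdots$ of open monotone maps. Let $h_k:Y_0\to Y_k$ be the composite. For $A\subset Y_0$ and $y\in Y_0$, put
\[
\sat_k A=h_k^{-1}h_k(A),\qquad \sat A=\bigcup_k\sat_kA,\qquad [y]_k=\sat_k\{y\},\qquad [y]=\sat\{y\}.
\]
We call $A$ {\em saturated} if $A=\sat A$. The {\em limit} of the tower is the quotient $f:Y_0\to X$ which identifies two points when they lie in the same saturated open sets. Its open sets are the images of the saturated open sets.
\end{definition}

In other words, $X$ is the direct limit in the category of $T_0$ spaces.

\begin{remark}\label{recognize}
Two facts follow at once from the definition. First, a surjection $F$ from $Y_0$ onto a $T_0$ space identifies that space with the limit, provided the preimages of some base form a base for the saturated open sets. Second, prefixing an open monotone map to a tower does not change its limit.
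\end{remark}

Recall that a $T_0$ space is {\em sober} if each non-empty irreducible closed set is the closure of a point. Compactness is not assumed to include the Hausdorff property.

\begin{lemma}\label{limit}
Let $f:Y_0\to X$ be the limit of a tower.
\begin{enumerate}[label=(\alph*)]
\item $f$ is open, and $f^{-1}f(Z)=\sat Z$ for open $Z$. The set $f^{-1}(\cl\{f(y)\})$ equals $\cl[y]$, and so is connected.
\item $X$ is second countable and sober.
\item If $V$ is a compact, relatively open subset of a closed set $C\subset X$, then $f^{-1}(V)$ is compact. In particular $V$ is closed.
\item Let $C$ be the closure of a point, and let $C'\subsetneq C$ be non-empty, closed and compact. Then every neighbourhood of $f^{-1}(C')$ contains $f^{-1}(\cl\{x'\})$ for some $x'\in C\setminus C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Z$ is open, so are $\sat_kZ$ and $\sat Z$, which gives the first assertions. The saturation of $Y_0\setminus\cl[y]$ is open and misses $[y]$. So $Y_0\setminus\cl[y]$ is the largest saturated open set missing $y$. Finally, $[y]$ is an increasing union of continua.

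(b) Second countability follows from (a). Let $C$ be closed and irreducible, and let $V$ be an open set meeting $C$. Since $f$ is open, $f^{-1}(V\cap C)$ is dense in the locally compact space $f^{-1}(C)$. By Baire's theorem, some point of $C$ lies in all members of a countable base which meet $C$. Its closure is $C$.

(c) Put $Z=f^{-1}(C)$. Choose $N$ open in $Z$, with compact closure inside $f^{-1}(V)$, such that $f(N)=V$. By (a), $f^{-1}(V)=\sat N$. Hence $\cl N\subset\sat_mN$ for some $m$, and $\sat_mN=\sat_m(\cl N)$ is compact and open in $Z$. Since the classes $[y]$ are connected, this set is saturated. It therefore equals $f^{-1}(V)$.

(d) The set $Z=f^{-1}(C)$ is connected, and $f^{-1}(C')$ is compact by (c). Let $N\ne Z$ be a neighbourhood of $f^{-1}(C')$, open in $Z$, with compact closure in the given neighbourhood. Since $h_m$ is closed and open, the set $G_m=\{z\in Z:[z]_m\subset N\}$ is open in $Z$, and $\{z\in Z:[z]_m\subset\cl N\}$ is closed. As $\emptyset\ne G_m\ne Z$, there is a point in $\cl G_m\setminus G_m$. Its class at level $m$ lies in $\cl N$ and is not contained in $N$. Hence the decreasing compact sets
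\[
\{z\in\cl N\setminus N:[z]_m\subset\cl N\}
\]
are non-empty. Take $x'=f(z)$ for a point $z$ in all of them.
\end{proof}

We shall use the following results, in which ANR means absolute neighbourhood retract.

\begin{theorem}[Walsh]\label{walsh}
Let $N$ be a closed manifold of dimension at least three.
\begin{enumerate}[label=(\alph*)]
\item A map from $N$ to a compact connected polyhedron which is onto on $\pi_1$ is homotopic to an open monotone map \cite{W75}.
\item A compact connected ANR $Y$ is a monotone image of $N$ if and only if some map $N\to Y$ is onto on $\pi_1$ \cite{W76}.
\item Every monotone image of $N$ is the image of $N$ under an open monotone map \cite{W79}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{pull}
For every manifold $\Sigma$ there is an open monotone map $\Sigma\times S^3\to\Sigma\times\Q$.

Suppose also that $\Sigma$ covers a closed manifold $N$. Let $N'$ be a closed manifold of dimension at least three, and let $a:N'\to N$ be onto on $\pi_1$. Then the pulled-back covering $a^*\Sigma$ of $N'$ admits an open monotone map onto $\Sigma\times\Q$.
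\end{corollary}
\begin{proof}
Parts (b) and (c) give an open monotone map $S^3\to\Q$, whence the first claim. By (a), the map $(a,\mathrm{const}):N'\to N\times S^3$ is homotopic to an open monotone map. Pull this map back along the covering $\Sigma\times S^3\to N\times S^3$. The result is proper and open, with the same fibres. Its domain is isomorphic to $a^*\Sigma$, because homotopic maps induce isomorphic coverings.
\end{proof}

\section{Classification I: the tower of a spacetime}\label{s4}

Call a splitting $M=\R\times\Sigma$ {\em adapted} if $t$ is a Cauchy temporal function and $\partial_t$ is timelike. Such splittings exist by \cite{BS}. Write $S_t=\{t\}\times\Sigma$.

\medskip

\noindent{\bf Causal curves as controlled trajectories.} At each point, the vectors $w\in T\Sigma$ for which $\partial_t+w$ is causal form an ellipsoid. Let $b$ be its centre, and give $T\Sigma$ the inner product whose unit ball is the ellipsoid translated by $-b$. Fix a surjective bundle map $A_0:\Sigma\times\R^\nu\to T\Sigma$, and put $A=(A_0A_0^*)^{-1/2}A_0$. Then $AA^*=\mathrm{id}$. The causal curves $(t,c(t))$ are therefore exactly the solutions of
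\begin{equation}\label{control}
c'(t)=V_{u(t)}(t,c(t)),\qquad V_u:=b+Au,
\end{equation}
where the {\em control} $u$ is a measurable map into the closed unit ball of $\R^\nu$. Note that $V_u$ depends smoothly on the pointwise value of $g$.

Let $\mathcal C_I$ be the set of controls on an interval $I$, with the weak$^*$ topology of $L^\infty$. It is compact, convex, metrizable and infinite-dimensional, hence homeomorphic to $\Q$ by Keller's theorem. Moreover $\mathcal C_{[0,\infty)}=\prod_k\mathcal C_{[k,k+1]}$.

Since the slices are Cauchy, (\ref{control}) has a global flow $\varphi^u_{s,t}:\Sigma\to\Sigma$ from time $s$ to time $t$. The point $\varphi^u_{s,t}(y)$ depends continuously on $(y,u)$. Indeed, if $(y_n,u_n)\to(y,u)$, the solutions are uniformly Lipschitz on bounded intervals. As (\ref{control}) is affine in the control, any uniform limit of them is the solution with data $(y,u)$.

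\begin{proposition}\label{totower}
If $M$ is a spacetime over $\Sigma$, then $(\bM,\tau)$ is the limit of a tower starting at $\Sigma\times\Q$.
\end{proposition}
\begin{proof}
Put $Y_k=\Sigma\times\mathcal C_{[k,\infty)}$, and define $Y_k\to Y_{k+1}$ by
\[
(y,u)\mapsto\big(\varphi^u_{k,k+1}(y),\,u|_{[k+1,\infty)}\big).
\]
Recording $u|_{[k,k+1]}$ as well gives a homeomorphism $Y_k\to Y_{k+1}\times\mathcal C_{[k,k+1]}$. So these maps form a tower.

A point $(y,u)\in Y_0$ determines the causal curve $\gamma(t)=(t,\varphi^u_{0,t}(y))$. Put $F(y,u)=I^-(\gamma)$. The map $F:Y_0\to\bM$ is onto. The set $F^{-1}(U_p)$ consists of the points whose curves meet $I^+(p)$, so it is open and saturated. By Remark \ref{recognize}, it remains to show that these sets form a base for the saturated open sets.

Let $O$ be open and saturated, and let $(y,u)\in O$ have curve $\gamma(t)=(t,c(t))$. There are $k\ge1$ and an open set $N\ni y$ such that $O$ contains all $(y',u')$ with $y'\in N$ and $u'=u$ on $[0,k]$. Put $N'=\varphi^u_{0,k}(N)$. By saturation, $O$ contains every point of $Y_0$ whose curve passes through $\{k\}\times N'$.

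Choose $p=(k-\varepsilon,c(k))$ with $\varepsilon>0$ so small that $J^+(p)\cap S_k\subset\{k\}\times N'$. Then $p\ll\gamma(k)$, so $(y,u)\in F^{-1}(U_p)$. Now let $(y',u')\in F^{-1}(U_p)$ have curve $\gamma'$, and take an integer $m\geq k$ with $\gamma'(m)\in I^+(p)$. Join $p$ to $\gamma'(m)$ by a causal curve, extend it to the past, and continue it to the future with the control $u'$. This gives a point of $O$ with the same image in $Y_m$ as $(y',u')$. Hence $F^{-1}(U_p)\subset O$.
\end{proof}

\section{Classification II: spacetimes with a prescribed $c$-boundary}\label{s5}

Fix a manifold $\Sigma$ with a complete Riemannian metric $\sigma$ and distance $d$. We shall construct metrics
\begin{equation}\label{metric}
g=-v^2dt^2+\sigma
\end{equation}
on $\R\times\Sigma$, where $v$ is smooth, positive, and bounded on bounded time intervals. The slices of such a metric are Cauchy, and the vertical lines $\R\times\{y\}$ are timelike.

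\subsection{Slabs}

A {\em slab} is a smooth, positive, bounded function $v$ on $[0,\ell]\times\Sigma$, with $\ell$ a positive integer, which equals $1$ for $t$ near $0$ and $\ell$. For $A\subset\Sigma$, let $R(A)$ be the set of points reached at time $\ell$ by causal curves of (\ref{metric}) starting in $\{0\}\times A$. Then $A\subset R(A)$, and $R$ preserves unions. By section \ref{s4}, it takes open sets to open sets and compact sets to compact sets. Slabs can be concatenated, and this composes the maps $R$.

\begin{lemma}\label{mix}
Let $C\subset\Sigma$ be a continuum. Let $D_j\subset O_j$ be finitely many pairs, with $D_j$ compact and $O_j$ open. Suppose that, for each $j$, either $C\subset O_j$ or $C\cap D_j=\emptyset$. Then there is a slab such that $C\subset R(\{y\})$ for all $y\in C$, and $R(D_j)\subset O_j$ for all $j$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with the following properties for each $j$: the $2\varepsilon$-neighbourhood of $D_j$ lies in $O_j$, and the $2\varepsilon$-neighbourhood of $C$ either lies in $O_j$ or misses $D_j$. Let $W$ be the open $\varepsilon$-neighbourhood of $C$. Cover $C$ by finitely many $\varepsilon/2$-balls centred on $C$. As $C$ is connected, any two of its points are joined by a path of length at most some $L$ inside a fixed compact set $C'\subset W$. Put
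\[
v=v_0(t)+\chi(t)\psi(y),\qquad 0\le t\le1 .
\]
Here $v_0>0$ equals $1$ near the ends and $\int v_0<\varepsilon$; $\chi\geq0$ is supported in $(0,1)$ and $\int\chi\ge L$; and $\psi\geq0$ is supported in $W$ and equals $1$ on $C'$.

The paths above can be traversed causally. A causal curve which avoids $W$ moves less than $\varepsilon$. One which meets $W$ starts and ends within $2\varepsilon$ of $C$. In both cases, a curve starting in $D_j$ ends in $O_j$.
\end{proof}

We refer to such a slab as {\em mixing} $C$.

\begin{lemma}\label{fibre}
Let $h:\Sigma\to Y$ be monotone. Let $E\subset\Sigma$ be compact and $Z\subset\Sigma$ open, with $h(E)\subset h(Z)$. Let $D_j\subset O_j$ be finitely many pairs, with $D_j$ compact and $O_j$ the $h$-preimage of an open set. Then there is a slab such that $E\subset R(Z)$, and $R(D_j)\subset O_j$ for all $j$.
\end{lemma}
\begin{proof}
Choose $h$-preimages $O_j'$ of open sets, such that $D_j\subset O_j'$ and $\cl O_j'$ is a compact subset of $O_j$. Take $\delta>0$ such that the closed $\delta$-neighbourhood of each $\cl O'_j$ lies in $O_j$. Choose $y_1,\dots,y_r\in E$ whose $\delta$-balls cover $E$.

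The fibre of $h$ through $y_i$ is a continuum which meets $Z$. It either lies in $O_j'$ or misses $O_j'$. By Lemma \ref{mix}, we can mix these $r$ fibres in succession while keeping the successive images of $D_j$ inside $O_j'$. The image of $Z$ then contains every $y_i$. Finish with a slab $v=v(t)$ such that $\int v=\delta$.
\end{proof}

\subsection{The construction}

Let $f:\Sigma\to X$ be a continuous surjection onto a topological space. A {\em constraint} is a pair $(D,U)$, with $D\subset\Sigma$ non-empty and compact, $U\subset X$ open, and $f(D)\subset U$. A slab {\em respects} it if $f(R(D))\subset U$. Any finite family of constraints is respected by a slab $v=v(t)$ with small integral.

\begin{definition}\label{flexdef}
The map $f$ is {\em flexible} if each of the following can be achieved by a slab respecting any given finite family of constraints.
\begin{itemize}
\item[(F1)] Given a non-empty open set $Z\subset\Sigma$, make $f(R(Z))$ open.
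\item[(F2)] Given a non-empty compact set $D$ and an open set $Z$ with $f(D)\subset\inte f(Z)$, make $R(D)\subset R(Z)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{realize}
If $X$ is second countable and sober, and $f:\Sigma\to X$ is flexible, then $X$ is homeomorphic to $(\bM,\tau)$ for a metric of the form (\ref{metric}) on $M=\R\times\Sigma$.
\end{proposition}
\begin{proof}
Put $v=1$ for $t\le t_0=0$. We append one slab at each stage, the $k$-th ending at time $t_k$. For $t(p)<t_k$, let $Z_k(p)$ and $D_k(p)$ be the subsets of $\Sigma$ defined by $I^+(p)\cap S_{t_k}$ and $J^+(p)\cap S_{t_k}$. They increase with $k$, and are carried forward by the maps $R$. For a finite set $\Gamma$, put $Z_k(\Gamma)=\bigcup_{p\in \Gamma}Z_k(p)$.

We keep a finite list of constraints, initially empty. Each new slab respects the list, and each $(D,U)$ is then replaced by $(R(D),U)$. So once $(D,U)$ is listed at time $t_k$, the projection of $J^+(\{t_k\}\times D)$ to $\Sigma$ lies in $f^{-1}(U)$.

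Fix a countable dense set $\mathcal S\subset M$, a countable base of $X$, and a countable family of closed balls whose interiors form a base of $\Sigma$. Schedule each of the following countably many tasks infinitely often.
\begin{itemize}
\item[(T0)] For a ball $\beta$ of the family and a basic set $U\supset f(\beta)$: list $(\beta,U)$.
\item[(T1)] For $p,q\in\mathcal S$: if $p\ll q$, apply (F1) to $Z_k(p)$, and then list $(D_{k+1}(q),f(Z_{k+1}(p)))$.
\item[(T2)] For $q\in\mathcal S$ and a finite $\Gamma\subset\mathcal S$: if $f(D_k(q))\subset\inte f(Z_k(\Gamma))$, apply (F2) to $D_k(q)$ and $Z_k(\Gamma)$.
\end{itemize}
Here $t_k$ is the current time, and a task is skipped if one of its points does not lie before $t_k$. Whenever a task produces no slab, we append any slab respecting the list. This defines $v$ on all of $M$.

For $p\in M$, put $V_p=\bigcup_kf(Z_k(p))$. If $p\in\mathcal S$, then infinitely many of the sets in this increasing union are open, by (T1). In general, $V_p$ is the union of the $V_q$ with $q\in\mathcal S\cap I^+(p)$. So every $V_p$ is open.

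\smallskip

\noindent{\em Claim 1.} If $U$ is open and $f(y)\in U$, then $f(y)\in V_p\subset U$ for some $p\in\R\times\{y\}$. In particular, the $V_p$ form a base.

Indeed, take $p=(t_k,y)$, where (T0) is performed at time $t_k$ for a ball containing $y$ and a basic subset of $U$.

\smallskip

\noindent{\em Claim 2.} If $p\ll q$ and $V_p\subset\bigcup_iV_{p_i}$, then every future-inextendible causal curve meeting $J^+(q)$ enters some $I^+(p_i)$.

We may replace the family $(p_i)$ by the points of $\mathcal S$ in its chronological future. Choose $p',q'\in\mathcal S$ with $p\ll p'\ll q'\ll q$. By (T1) for $(p',q')$, there is $j$ such that, for all $k$,
\[
f(D_k(q'))\subset K:=f(D_j(p'))\subset V_p .
\]
The set $K$ is compact. So there is a finite set $\Gamma$ of points $p_i$ such that $K\subset\inte f(Z_k(\Gamma))$ for all large $k$. Task (T2) for $(q',\Gamma)$ then gives $D_k(q')\subset Z_k(\Gamma)$ for all large $k$. This proves the claim.

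\smallskip

Given a TIP $P$, consider the closed set $C_P=X\setminus\bigcup_{p\notin P}V_p$. We assert that $V_p$ meets $C_P$ if and only if $p\in P$. For the non-trivial direction, let $p\ll q\in P$, and suppose that $V_p$ misses $C_P$. By Claim 2, a curve generating $P$ enters $I^+(p_i)$ for some $p_i\notin P$, which is absurd.

Since $P$ is directed and the $V_p$ form a base, $C_P$ is non-empty and irreducible. So it is the closure of a point $\Phi(P)$, and
\[
\Phi(P)\in V_p\iff p\in P .
\]
Thus $\Phi$ is injective and $\Phi^{-1}(V_p)=U_p$. It remains to show that $\Phi$ is onto.

Given $y\in\Sigma$, let $P=I^-(\R\times\{y\})$. If $p\in P$, then $f(y)\in V_p$. Conversely, if $f(y)\in V_p$, Claim 1 gives $p'\in\R\times\{y\}$ with $V_{p'}\subset V_p$. By Claim 2, the line $\R\times\{y\}$ enters $I^+(p)$, so $p\in P$. As $X$ is $T_0$, we get $\Phi(P)=f(y)$.
\end{proof}

We can now prove the classification.

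\begin{theorem}\label{main}
Let $X$ be a topological space.
\begin{enumerate}[label=(\roman*)]
\item $X$ is homeomorphic to $(\bM,\tau)$ for some globally hyperbolic spacetime $M$ if and only if $X$ is the limit of a tower starting at some manifold.
\item Let $\Sigma$ be a closed manifold of dimension at least three, or a covering of one. Then $X$ is homeomorphic to $(\bM,\tau)$ for some spacetime over $\Sigma$ if and only if $X$ is the limit of a tower starting at $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
For necessity, prefix a map from Corollary \ref{pull} to the tower of Proposition \ref{totower}. In (i) its domain is $\Sigma\times S^3$. In (ii) take $a=\mathrm{id}$, so that its domain is $\Sigma$.

For sufficiency, let $f:\Sigma\to X$ be the limit of a tower starting at any manifold $\Sigma$. By Lemma \ref{limit}(b) and Proposition \ref{realize}, we need only show that $f$ is flexible. Property (F1) holds because $f$ is open.

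For (F2), let $(D_j,U_j)$ be the constraints, and suppose $f(D)\subset f(Z)$. Then $D\subset\sat Z$. Choose an open set $N\supset D$ with compact closure, and an index $m$, such that $\cl N\subset\sat_mZ$. Apply Lemma \ref{fibre} to $h_m$ and $E=\sat_m(\cl N)$, with the pairs $(D_j,f^{-1}(U_j))$ and $(D,\sat_mN)$. The resulting slab respects the constraints, and
\[
R(D)\subset\sat_mN\subset E\subset R(Z).\qedhere
\]
\end{proof}

\begin{example}
Order $\Q=[0,1]^{\mathbb N}$ coordinatewise. Let $Y_k$ be the space of non-decreasing sequences $(x_j)_{j\ge k}$ in $\Q$, and let $Y_k\to Y_{k+1}$ drop the first term. The fibres are convex. There is a continuous section through every point, obtained by taking coordinatewise minima. So this is a tower.

The supremum map $Y_0\to\Q$ identifies its limit with $\Q$, topologized by the sets $\{z:z^i>a_i,\ i\le r\}$. Indeed, the preimages of these sets are open and saturated. Conversely, a saturated open set $O\ni x$ contains all sequences whose terms up to some index $k$ are $\varepsilon$-close to those of $x$ in the first $r$ coordinates. Suppose $(\sup x')^i>x_k^i-\varepsilon$ for $i\le r$. For large $m$, the sequence
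\[
\min(x_0,x'_m),\ \dots,\ \min(x_k,x'_m),\ x'_m,\ \dots,\ x'_m,\ x'_{m+1},\ \dots
\]
lies in $O$ and agrees with $x'$ from index $m$ on. So $x'\in O$.

Since $Y_0\cong\Q$, Theorems \ref{walsh} and \ref{main} realize this limit over $S^3$. By Lemma \ref{conv}, its CLT is the product topology. Hence one four-dimensional spacetime has a boundary containing a copy of every compact metrizable space with a closed partial order, since all of these embed in $\Q$ \cite{Nachbin}.
\end{example}

\section{Hausdorff $c$-boundaries and continua}\label{s6}

\subsection{The general case}

A {\em punctured continuum} is a non-empty space obtained from a continuum by deleting one point.

\begin{theorem}\label{continua}
A Hausdorff space is homeomorphic to the future $c$-boundary of a globally hyperbolic spacetime, with the chronological topology, if and only if it is a continuum or a punctured continuum. The first case occurs exactly when the Cauchy hypersurfaces are compact.

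Every continuum occurs over every closed manifold of dimension at least three, and every punctured continuum occurs over an open subset of $S^3$. In all these cases the CLT agrees with the chronological topology.
\end{theorem}
\begin{proof}
The proof has three steps.

\smallskip

\noindent{\em Step 1: necessity.} Let $B=\bM$ be Hausdorff, and let $f:Y_0=\Sigma\times\Q\to(B,\tau)$ be given by Proposition \ref{totower}. In this step, topological terms for $B$ refer to the CLT unless $\tau$ is mentioned. Write $\le$ for inclusion, $\dn x=\cl_\tau\{x\}$ and $L(x)=f^{-1}(\dn x)$.

By Lemma \ref{haus}, $B^+=B\cup\{\emptyset\}$ is compact and metrizable. Inclusion is a closed relation on it. Lemmas \ref{conv}(b) and \ref{haus} also show that closed down-sets of $B$ are $\tau$-closed. If $\Sigma$ is compact, every sequence has a $\tau$-cluster point, so $B$ is compact. Conversely, if $B$ is compact then it is $\tau$-compact, and $\Sigma$ is compact by Lemma \ref{limit}(c).

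It suffices to prove that a non-empty compact open set $B_1\subset B$ equals $B$. For then $B$ is connected if it is compact, and $B^+$ is connected otherwise. Suppose that $B_2=B\setminus B_1$ is non-empty, and put
\[
T=\{x\in B:\dn x\text{ meets both }B_1\text{ and }B_2\}.
\]
If $T$ were empty, $B_1$ and $B_2$ would be closed down-sets. This is impossible, as $B$ is $\tau$-connected.

We show that $T$ is compact. It lies in the compact set of points above some point of $B_1$. So we must only exclude that $x_n\in T$ converges to a point $x$ with $\dn x\subset B_1$. In that case $L(x)$ is compact by Lemma \ref{limit}(c). Let $N$ be a relatively compact open neighbourhood of $L(x)$. Since $f$ is open, the connected set $L(x_n)$ meets $N$ for large $n$. If it met $\partial N$ infinitely often, some $w\in\partial N$ would have as image a $\tau$-cluster point of $(x_n)$. This would force $w\in L(x)$, which is false. So $L(x_n)\subset N$ for large $n$. Choose $b_n\in B_2$ with $b_n\le x_n$. These points eventually lie in $f(\cl N)$, so by Lemma \ref{haus} a subsequence converges to some $b\in B_2$. Then $b\le x$, a contradiction.

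By compactness, $T$ has a minimal element $x$. Put $C=\dn x$, and let $C'$ be the intersection of $C$ with whichever of $B_1,B_2$ does not contain $x$. By minimality, $C'$ is a non-empty closed down-set, hence $\tau$-closed.

If $x\in B_1$, then $C\setminus C'=C\cap B_1$ is $\tau$-compact and relatively $\tau$-open in $C$. By Lemma \ref{limit}(c) it is $\tau$-closed. It contains $x$, so it equals $C$, contradicting $C'\neq\emptyset$.

If $x\in B_2$, then $C'$ is compact. Lemma \ref{limit}(d) gives points $x_n\in B_2$ with $L(x_n)$ in shrinking neighbourhoods of the compact set $f^{-1}(C')$. By Lemma \ref{haus}, we may assume $x_n\to x'\in B_2$. Since $f$ is open, every point of $f^{-1}(x')$ is a limit of points of $L(x_n)$. So $x'\in C'\subset B_1$, again a contradiction.

\smallskip

\noindent{\em Step 2: a model topology.} Let $K$ be a continuum, and let $X$ be $K$ or $K\setminus\{\infty\}$. Choose $e\in X$. Let $X_e$ be the set $X$ whose non-empty open sets are the open subsets of $X$ containing $e$. This space is second countable. It is sober: it is the closure of $e$, and its proper closed subsets keep their Hausdorff topology.

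Suppose $X_e\cong(\bM,\tau)$. If $x_n\to x$ in $X$, then $x$ is a $\tau$-limit. Either $x=e$, which is the greatest element, or $x$ is the only $\tau$-cluster point. So $x_n\to x$ in the CLT. Furthermore, a $\tau$-convergent sequence eventually stays in a compact subset of $X$. It follows that the CLT is the topology of $X$. By Lemma \ref{haus}, so is the chronological topology. It therefore suffices to find a flexible map onto $X_e$.

\smallskip

\noindent{\em Step 3: flexibility.} Realize $\Q$ as a convex set in a normed space. Give $Y=\Q\times[0,1]$ the maximum metric, and embed $K$ in $\Q\times\{0\}$. By Theorem \ref{walsh}, any closed manifold of dimension at least three has an open monotone map $h$ onto $Y$. Let $\Sigma$ be this manifold; in the punctured case, delete $h^{-1}(\infty)$ from it. Then $\Sigma$ is connected, and $h$ is an open monotone map onto $Y$ or $Y\setminus\{\infty\}$. Define a continuous surjection $f:\Sigma\to X_e$ by
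\[
f(y)=h(y)\ \text{ if }h(y)\in K,\qquad f(y)=e\ \text{ otherwise}.
\]
A continuum on which $f\equiv e$ can be mixed while respecting any constraints, because $e$ lies in every non-empty open set.

For (F1), join a point of $h(Z)$ of positive height to $e$ by a segment, and mix the preimage of that segment. Then $e\in h(R(Z))$, so $f(R(Z))=h(R(Z))\cap K$ is open in $X_e$.

For (F2), we use several slabs, renaming the images of $D$ and $Z$ after each one. First apply (F1) with the extra constraint $(D,\inte f(Z))$. Afterwards $f(D)=f(D)\cap h(Z)$ and $e\in h(Z)$. Choose an open set $G\subset Y$ containing the compact set $(h(D)\cap K)\cup\{e\}$, with $\cl G\subset h(Z)$. Apply Lemma \ref{fibre} to $E=h^{-1}(\cl G)$, with the extra constraint $(D,G\cap K)$. Afterwards
\[
h^{-1}(G)\subset Z,\qquad h(D)\cap K\subset G .
\]
So the compact set $D'=D\setminus Z$ has image disjoint from $K$. We need only arrange that $R(D')\subset R(Z)$.

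Let $\rho$ be the distance to $K$ in $Y$. Choose $0<a<r<1$ such that $\rho>r$ on $h(D')$, and such that the point at height $a$ above $e$ lies in $G$. The sets
\[
H_1=\{a\le\rho\le r\},\qquad H_2=\{\rho\ge r\}
\]
are continua. Indeed, raising the height moves $H_2$ within itself onto $\Q\times\{1\}$. It moves $H_1$ within itself onto a copy, at height $r$, of the closed $r$-neighbourhood of $K$ in $\Q$, which is connected. Both sets miss $K$, they intersect, and $H_1$ meets $G$.

Mix $h^{-1}(H_1)$ while keeping $D'$ inside $\{\rho\circ h>r\}$. Then mix $h^{-1}(H_2)$ while keeping the image of $D'$ inside $\{\rho\circ h>a\}$. Lemma \ref{mix} allows both. The image of $Z$ now contains $\{\rho\circ h\geq a\}$, and hence contains the image of $D'$. This proves (F2), and Proposition \ref{realize} finishes the proof.
\end{proof}

\subsection{Spacelike boundaries and dimension}

\begin{theorem}\label{spacelike}
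Let $\Sigma$ be closed. A spacelike Hausdorff boundary of a spacetime over $\Sigma$ is a monotone image of $\Sigma$. If $\dim\Sigma\ge3$, every monotone image of $\Sigma$ is such a boundary.
\end{theorem}
\begin{proof}
By Lemma \ref{haus}, the boundaries in question are those with Hausdorff $\tau$. In an adapted splitting, the map $f(y)=I^-(\R\times\{y\})$ is $\tau$-continuous. Given a TIP $P$, let $C_k$ be the closure of $\{y:(k,y)\in P\}$. The slice $P\cap S_k$ is an increasing union of sets $J^-(p)\cap S_k$. Each of these is a continuous image of a convex set of controls, so it is connected. Thus the $C_k$ are decreasing continua.

If $f(y)=P$, then $y\in\bigcap C_k$. If $y\in\bigcap C_k$, then $f(y)\subset P$, and equality holds since the boundary is spacelike. So $f^{-1}(P)=\bigcap C_k$ is a continuum, and $f$ is monotone.

Conversely, let $X$ be a monotone image of $\Sigma$. By Theorem \ref{walsh}(c) there is a tower $\Sigma\to X\to X\to\cdots$ whose later maps are identities. Its limit is $X$, and Theorem \ref{main} applies.
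\end{proof}

\begin{corollary}\label{dimension}
Let $\Sigma'$ be a closed manifold of dimension at least three.
\begin{enumerate}[label=(\alph*)]
\item A compact connected ANR $X$ is a spacelike Hausdorff boundary over $\Sigma'$ if and only if some map $\Sigma'\to X$ is onto on $\pi_1$. In particular, $\Q$ and all spheres $S^m$ with $m\ge2$ are such boundaries.
\item Let $\Sigma$ be closed. Every boundary $(\bM,\tau)$ over $\Sigma$ also occurs over $\Sigma'$ if and only if some map $\Sigma'\to\Sigma$ is onto on $\pi_1$.
\item Every boundary $(\bM,\tau)$ over a covering $\Sigma$ of a closed manifold is the boundary of a four-dimensional spacetime. This spacetime is spatially compact if $\Sigma$ is closed.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorems \ref{spacelike} and \ref{walsh}(b).

For ``only if'' in (b), note that $\Sigma$ is the boundary of the product $(-\infty,0)\times\Sigma$, and apply (a). For ``if'', prefix the map of Corollary \ref{pull} to the tower of Proposition \ref{totower}, and apply Theorem \ref{main}.

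For (c), let $\Sigma$ cover the closed manifold $N$. A connected sum of sufficiently many copies of $S^1\times S^2$ maps to $N$ surjectively on $\pi_1$, through a wedge of circles. Now argue as in (b).
\end{proof}

\begin{remark}
Four is the least possible dimension in (c). A $\tau$-compact boundary requires a closed Cauchy hypersurface, by Lemma \ref{limit}(c). Monotone images of closed surfaces have dimension at most two \cite{RS}. So $S^3$ is not a spacelike boundary in spacetime dimension three.
\end{remark}

\section{Stability of the $c$-boundary}\label{s7}

The tower also lets us compare the boundaries of nearby metrics. The argument is modelled on the construction of wave operators in scattering theory.

\begin{theorem}\label{stable}
Every globally hyperbolic metric $g$ has a neighbourhood in the fine $C^1$ topology in which all metrics are globally hyperbolic and have future $c$-boundaries $\tau$-homeomorphic to that of $g$. The corresponding statement for the fine $C^0$ topology is false.
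\end{theorem}
\begin{proof}
Take an adapted splitting for $g$. There is a metric $\hat g$ with strictly wider cones for which $t$ is still Cauchy temporal \cite{AFS}. For $g'$ in a fine $C^0$ neighbourhood of $g$, the cones of $g'$ lie in those of $\hat g$, and the splitting is adapted to $g'$. Use the same $A_0$ for all these metrics, and mark the objects of $g'$ with primes. Fix a complete Riemannian metric on $\Sigma$ and a compact exhaustion $(E_m)$. Let $\{m\}\times K_m$ be the $\hat g$-causal future of $\{0\}\times E_m$ in $S_m$.

We impose two requirements on $g'$. The first is that $V'_u-V_u$ and its spatial derivative have norm at most $1$, for all $|u|\le1$. Trajectories starting in a compact set stay, for bounded times, in a compact set determined by $\hat g$. By Gronwall's inequality, the flows $\varphi'^{\,u}_{s,t}$ are therefore Lipschitz on compact sets, uniformly in $u$ and $g'$. Choose $\delta_m>0$ such that all the maps $\varphi'^{\,u}_{m,0}$, including those of $g$ itself, satisfy
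\[
z\in K_m,\quad d(z,z')<\delta_m\quad\Longrightarrow\quad d\big(\varphi'^{\,u}_{m,0}(z),\varphi'^{\,u}_{m,0}(z')\big)<2^{-m}.
\]
The second requirement is that, for all $m$ and $u$, the maps
\[
\varphi^u_{m+1,m}\circ\varphi'^{\,u}_{m,m+1}\qquad\text{and}\qquad\varphi'^{\,u}_{m+1,m}\circ\varphi^u_{m,m+1}
\]
move each point of $K_m$ by less than $\delta_m$. By Gronwall's inequality again, this holds if $V'_u-V_u$ is small enough on a compact subset of $[m,m+1]\times\Sigma$. These compact sets form a locally finite family. So both requirements hold on a fine $C^1$ neighbourhood of $g$.

Put $W^u_m=\varphi^u_{m,0}\circ\varphi'^{\,u}_{0,m}$. On $E_m$, the maps $W^u_{m+1}$ and $W^u_m$ differ by less than $2^{-m}$, and so do their inverses. Both sequences thus converge locally uniformly, and uniformly in $u$. Their limits are mutually inverse. Writing $W^u=\lim W^u_m$, we obtain a homeomorphism
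\[
W:Y_0'\to Y_0,\qquad W(y,u)=(W^u(y),u).
\]
For each $k$,
\[
\varphi^u_{0,k}\big(W^u(y)\big)=\lim_m\ \varphi^u_{m,k}\circ\varphi'^{\,u}_{k,m}\big(\varphi'^{\,u}_{0,k}(y)\big).
\]
The right side depends only on the image of $(y,u)$ in $Y_k'$. The same holds for $W^{-1}$, with the metrics exchanged. So $W$ matches the saturated open sets of the two towers, and their limits are homeomorphic.

For the last assertion, take $M=\{t<0\}\subset\R^2$ and $g=-dt^2+dx^2$, whose boundary is a spacelike line. Let $\eta:[-1,0)\to(0,\frac12)$ be smooth, and put $r(t)=\int_t^0\eta$. Define
\[
g'=(dx+dt)\big(dx-(1-w)dt\big),\qquad w=\chi(t)\,\eta(t)\,\psi\Big(\frac{x-t}{r(t)}\Big).
\]
Here $\chi$ and $\psi$ take values in $[0,1]$; $\chi$ vanishes for $t\le-\frac12$ and equals $1$ near $0$; and $\psi$ is supported in $(0,2)$, with $\psi(1)=1$. If $\eta$ is small enough as a function of $t$, then $g'$ lies in any given fine $C^0$ neighbourhood of $g$. Near $t=0$, the curves $x=t$ and $x=t+r(t)$ are $g'$-null. Their pasts are given there by $t<x<-t$ and $t+r(t)<x<-t$. These are distinct nested TIPs, so the boundary of $g'$ is not spacelike.
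\end{proof}

The splitting of a boundary point in this example is the phenomenon found in \cite{FHSiso} for isocausal metrics.

\section{Appendix: $c$-boundaries vs energy conditions}

We show here that every boundary over a closed manifold of dimension at least two is realized with the usual energy conditions. The proof is a conformal rescaling of a familiar kind; compare \cite{MullerNEC} for the null energy condition. Note that the region $t>0$ of an adapted splitting is a spacetime over $\Sigma$, with the same $(\bM,\tau)$ as $M$.

\begin{proposition}
Let $(M,g)$ be a spacetime over a closed manifold of dimension $n\ge2$. The future of a Cauchy slice carries a metric conformal to $g$ which satisfies the strong and dominant energy conditions strictly.
\end{proposition}
\begin{proof}
By \cite{BS} and a first rescaling, we may assume $g=-dt^2+\sigma_t$. Let $\tilde g=e^{2\phi(t)}g$, with $\lambda:=-\phi'\ge1$. The conformal transformation law gives
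\[
\mathrm{Ric}(\tilde g)=n\lambda'\,dt^2+\big((n-1)\lambda^2-\lambda'\big)\sigma_t+\mathcal E,\qquad|\mathcal E|\le C(t)\lambda .
\]
The norm is that of $dt^2+\sigma_t$, and $C$ is a continuous function depending only on $g$.

Fix a small $\varepsilon>0$, and a smooth non-decreasing function $\alpha\ge\max(1,C/\varepsilon)$ on $[0,\infty)$. Put
\[
\mu(t)=\varepsilon\exp\Big(-\int_0^t\alpha\Big),\qquad\frac1{\lambda(t)}=\int_t^\infty\mu\le\frac{\mu(t)}{\alpha(t)} .
\]
Then $\lambda\ge1$ and $\lambda'=\mu\lambda^2$. Hence $\alpha\lambda\le\lambda'\le\varepsilon\lambda^2$, and $|\mathcal E|\le\varepsilon\lambda'$. For small $\varepsilon$, the Ricci tensor of $\tilde g$ is therefore positive definite. Its Einstein tensor is
\[
\tfrac12(n-1)\lambda^2\big(n\,dt^2-(n-2)\sigma_t+O(\varepsilon)\big).
\]
This is positive on every pair of future-directed causal vectors, since such vectors can be normalized to $\partial_t+w$ with $|w|\le1$.
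\end{proof}

Strict energy conditions are open in the fine $C^2$ topology. Combining this with Theorems \ref{continua} and \ref{stable}, we conclude that {\em every continuum is the future $c$-boundary of all metrics in some non-empty fine $C^2$-open set of globally hyperbolic metrics on $\R\times S^3$ satisfying the strong and dominant energy conditions.}

\end{document}
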